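\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[Thm]{}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{Thm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title[Regular groups on finite generalised polygons]{Regular automorphism groups of finite generalised quadrangles, hexagons and octagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singer showed in 1938 that every finite Desarguesian projective plane has an automorphism group which is regular on the points. According to a conjecture going back to Ghinelli, no thick generalised quadrangle of order $(s,s)$ has such a group. This was known for even $s$, and we prove it for all $s$. We obtain the same conclusion for every generalised hexagon or octagon whose order has the same shape as that of a known example. We also show that no finite thick generalised hexagon or octagon, of any order, has an automorphism group which is regular on the flags. It follows that a locally finite thick building of type $\tilde{\mathsf G}_2$ has no chamber-regular automorphism group.
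\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite thick generalised $n$-gon of order $(s,t)$, with $n\geqslant3$. By Feit--Higman \cite{FH}, we have $n\in\{3,4,6,8\}$. A group of automorphisms of $\Gamma$ which is regular on the points is called a \emph{Singer group}, after the cyclic groups which Singer \cite{Si} found in the Desarguesian planes. For $n=4$, Singer groups do occur, notably in the orders $(q-1,q+1)$; see Bamberg--Giudici \cite{BG}, where the classical quadrangles are also dealt with. Since finite generalised polygons are not classified, a non-existence proof for a given order has to work from the numbers $s,t$ alone. This was achieved for quadrangles of order $(t^2,t)$ by Yoshiara \cite{Yo}. The conjecture that there are no examples of order $(s,s)$ goes back to Ghinelli \cite{Gh}. Her analysis of the case of even $s$ was completed by Feng \cite{Fe}. For odd $s$ with $3\nmid s+1$, Swartz \cite{Sw} showed that a Singer group has no non-abelian minimal normal subgroup. For hexagons of order $(s,s)$, van Dam--Jazaeri \cite{DJ} obtained congruence conditions on $s$ in their study of distance-regular Cayley graphs. Groups which are transitive on the flags were determined for the classical polygons by Seitz \cite{Se}. For arbitrary hexagons and octagons, they were studied under primitivity assumptions by Schneider--Van Maldeghem \cite{SV}.

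To our knowledge, this leaves open Ghinelli's conjecture for odd $s$, its analogue for hexagons and octagons, and the existence of flag-regular groups on hexagons and octagons. We settle the first and the third problem completely, and the second one for all orders of the known shapes.

Our starting point is the method by which Hetz \cite{He} determines unipotent character values in type $\mathsf E_8$. A trace formula of Ree (see \cite[(11.28)]{CR}, \cite{Ge}) expresses the size of the intersection of a conjugacy class with a Bruhat cell through characters of the group and of a Hecke algebra. Once the character values are known up to a few unknowns, the non-negativity of this size decides the rest. For an abstract polygon there is no algebraic group, but the Hecke algebra and the formula are still available. In this setting the formula is due to Benson \cite{Be} for $n=4$; see \cite{PTV} for the general version. It is also the basic tool in \cite{Gh}, \cite{Yo}, \cite{Sw}, \cite{Fe}. We supply the preliminary information on character values, which comes from character sheaves in \cite{He}, by means of projective modules. The prime $2$ is the delicate one, and this is where non-negativity is decisive.

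Section~\ref{SecRes} contains the statements of our results. In Section~\ref{SecRee}, we set up the trace formula and derive the character values which we need. Section~\ref{Sec4} deals with quadrangles, and Section~\ref{Sec68} with Singer groups of hexagons and octagons. Flag-regular groups are considered in Section~\ref{SecFlag}.

\begin{Not}
Throughout, $n\in\{4,6,8\}$ and $s,t\geqslant2$. The incidence graph of $\Gamma$ has diameter $n$ and girth $2n$, each line has $s+1$ points, and each point is on $t+1$ lines. Automorphisms map points to points. We write $\Delta$ for the collinearity graph, $\cP$ for its vertex set, $d$ for its distance function and $v=|\cP|$. For an element $g$ of a finite group $G$, we denote by $g^G$ its conjugacy class and put
\[C_G^*(g)=\{h\in G\mid hgh^{-1}=g^{\pm1}\}.\]
If $\pi$ is a set of primes, then $a_\pi$ is the $\pi$-part of the integer $a$, and $O_\pi(G)$ is the largest normal $\pi$-subgroup of $G$. The ring of $p$-adic integers is $\Z_p$. We use the solvability of groups of odd order \cite{FT} without further mention.
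\end{Not}

\section{Regular groups}\label{SecRes}

In this section we state the two main theorems, whose proofs occupy Sections \ref{Sec4}--\ref{SecFlag}, and three consequences.

\begin{para}{\bf The collinearity graph.}\label{Graph}
The graph $\Delta$ is distance-regular of diameter $n/2$ and valency $k=s(t+1)$, with intersection array
\[\{s(t+1),st,\ldots,st;\;1,\ldots,1,t+1\};\]
see \cite[\S6.5]{BCN}. In particular, if $n\geqslant6$, two points at distance $2$ have exactly one common neighbour. For $n=4$ we shall only use the intersection array. So in this case we allow $\Delta$ to be \emph{any} strongly regular graph with this array, and a Singer group means a group of automorphisms of $\Delta$ which is regular on $\cP$.
\end{para}

\begin{Thm}\label{ThmPoints}
There is no Singer group in any of the following cases, where $u\geqslant2$ is an arbitrary integer:
\begin{enumerate}[label=(\alph*)]
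\item $n=4$ and $(s,t)=(u,u)$;
\item $n=6$ and $(s,t)\in\{(u,u),(u,u^3),(u^3,u)\}$;
\item $n=8$ and $(s,t)\in\{(u,u^2),(u^2,u)\}$;
\item $n\in\{6,8\}$ and $s$ is odd.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{ThmFlags}
No group of automorphisms of a finite thick generalised hexagon or octagon is regular on the flags.
\end{Thm}

The following statements will be deduced in \ref{ProofCor}.

\begin{Cor}\label{Cors}
{\rm(a)} Let $s\geqslant2$. No finite group has a difference set with parameters $(s^3+s^2+s+1,\,s^2+s+1,\,s+1)$ which is closed under inversion.

{\rm(b)} The incidence graph of a thick generalised quadrangle or hexagon of order $(s,s)$ is never a Cayley graph.

{\rm(c)} If a type-preserving group of automorphisms is regular on the chambers of a locally finite thick building, then all off-diagonal entries of the Coxeter matrix lie in $\{2,3,4,\infty\}$. In particular, the building is not of type $\tilde{\mathsf G}_2$.
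\end{Cor}

\begin{Rem}
There is no thick octagon with $s=t$ (see \ref{Hecke}). Hence Theorem~\ref{ThmPoints} shows that a finite thick generalised polygon of order $(s,s)$ with a Singer group is a projective plane. Parts (b) and (c) include the orders of all known thick hexagons and octagons. We do not decide whether a hexagon or octagon of some other order, with $s$ even, could have a Singer group.

For the classical affine buildings, discrete chamber-transitive groups were determined by Kantor--Liebler--Tits \cite{KLT}. Corollary~\ref{Cors}(c) assumes nothing of this kind about the building or its residues.
\end{Rem}

\section{Ree's formula and character values}\label{SecRee}

Here we describe the trace formula and show that it can be evaluated at most elements of a Singer group.

\begin{para}{\bf The Hecke algebra.}\label{Hecke}
Let $A_i$ be the endomorphism of $\Q\cP$ which sends a point to the sum of the points at distance $i$ from it, and put $A=A_1$. Then $A_i=P_i(A)$ for polynomials $P_i$, and the $A_i$ span a commutative algebra, the Hecke algebra on points. Put
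\[\mathcal C=\begin{cases}\{0\}&\text{if }n=4,\\ \{\pm\sqrt{st}\}&\text{if }n=6,\\ \{0,\pm\sqrt{2st}\}&\text{if }n=8.\end{cases}\]
By \cite{FH} (see \cite[\S6.5]{BCN}), the elements of $\mathcal C$ are integers, and the eigenvalues of $A$ are
\[k,\qquad -t-1,\qquad \theta_c=s-1+c\quad(c\in\mathcal C).\]
With $\Psi_c=k-\theta_c=st+1-c$, we have
\[v=(s+1)\prod_{c\in\mathcal C}\Psi_c.\]
A group $G$ of automorphisms acts on the $\theta$-eigenspace of $A$ for each eigenvalue $\theta$. We denote the character of this action by $\chi_\theta$. Its values are rational integers, and $\chi_k$ is the trivial character.
\end{para}

\begin{para}{\bf The formula.}\label{Ree}
For $g\in G$, let $m_i(g)$ be the number of points $x$ with $d(x,gx)=i$. Computing the trace of $gA_i$ once in the basis $\cP$ and once on the eigenspaces gives
\begin{equation}\label{Formula}
0\leqslant m_i(g)=\sum_\theta P_i(\theta)\chi_\theta(g).
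\end{equation}
Suppose that $G$ is a Singer group. Fix $x_0\in\cP$ and let $D$ be the set of $h\in G$ with $d(x_0,hx_0)=1$. This set is closed under inversion and takes the place of a Bruhat cell. As $d(hx_0,ghx_0)=d(x_0,h^{-1}ghx_0)$, we have
\begin{equation}\label{Class}
m_1(g)=|C_G(g)|\cdot|g^G\cap D|.
\end{equation}
\end{para}

\begin{Lm}\label{Block}
Let $G$ be semiregular on $\cP$, let $p$ be a prime, and let $\Theta$ be the set of all eigenvalues of $A$ in one residue class modulo $p$. Then $\sum_{\theta\in\Theta}\chi_\theta(g)=0$ for every $g\in G$ of order divisible by $p$.
\end{Lm}

\begin{proof}
The $\Z_pG$-module $\Z_p\cP$ is free. The polynomials $f_1=\prod_{\theta\in\Theta}(X-\theta)$ and $f_2=\prod_{\theta\notin\Theta}(X-\theta)$ generate the unit ideal of $\Z_p[X]$, and $f_1(A)f_2(A)=0$. So $\Z_p\cP=\ker f_1(A)\oplus\ker f_2(A)$. The first summand is thus projective, and its character is $\sum_{\theta\in\Theta}\chi_\theta$. The character of a projective $\Z_pG$-module vanishes at elements of order divisible by $p$; see \cite[\S16.2]{Ser}.
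\end{proof}

\begin{Def}
An odd prime $p$ is \emph{separating} if the eigenvalues of $A$ other than $k$ are pairwise incongruent modulo $p$.
\end{Def}

\begin{Lm}[cf.\ \cite{Gh}, \cite{Fe} for $n=4$]\label{Sep}
Let $G$ be a Singer group, let $\theta\neq k$ be an eigenvalue, and let $p$ be a separating prime divisor of $k-\theta$. If the order of $g\in G$ is divisible by $p$, then
\[\chi_\theta(g)=-1,\qquad \chi_{\theta'}(g)=0\quad\text{for }\theta'\notin\{k,\theta\},\]
and $|C_G^*(g)|$ divides $k-\theta$.
\end{Lm}

\begin{proof}
The residue classes of eigenvalues modulo $p$ are $\{k,\theta\}$ and singletons, so the character values follow from Lemma~\ref{Block}. Now \eqref{Formula} and \eqref{Class} give $|C_G(g)|\cdot|g^G\cap D|=k-\theta$. If $g$ is not conjugate to $g^{-1}$, then $C_G^*(g)=C_G(g)$ and we are done. Otherwise $|C_G^*(g)|=2|C_G(g)|$. In this case inversion permutes $g^G\cap D$ without fixed points, as $g^2\neq1$, so $|g^G\cap D|$ is even.
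\end{proof}

\begin{Lm}\label{Normal}
Let $G$ be a Singer group, let $V\neq1$ be a normal elementary abelian $p$-subgroup of $G$, and let $c\in\mathcal C$.
\begin{enumerate}[label=(\alph*)]
\item If $p$ is separating and divides $\Psi_c$, then $|V|$ divides $\Psi_c$ and $|V|\equiv1\bmod 2v/\Psi_c$.
\item If $p\nmid\Psi_c$ and all prime divisors of $\Psi_c$ are separating, then $|V|\equiv1\bmod\Psi_c$.
\end{enumerate}
\end{Lm}

\begin{proof}
(a) For $1\neq y\in V$, the group $C_G^*(y)$ contains $V$, and its order divides $\Psi_c$ by Lemma~\ref{Sep}. So each orbit of $G$ on the $(|V|-1)/2$ pairs $\{y,y^{-1}\}$ has length divisible by $v/\Psi_c$.

(b) Let $P$ be a Sylow subgroup of $G$ for a prime dividing $\Psi_c$. By Lemma~\ref{Sep}, $P$ is semiregular on $V\setminus\{1\}$, so $|P|$ divides $|V|-1$. As $\Psi_c$ divides $|G|$, the claim follows.
\end{proof}

\begin{para}{\bf Strategy.}
By Lemma~\ref{Sep}, many elements of a Singer group have small centralisers, which leaves few possibilities for a minimal normal subgroup. If $|G|$ is odd, this quickly gives a contradiction. If $|G|$ is even, the character values at $2$-elements are still unknown. We control them by the inequality in \eqref{Formula}, in \ref{Abelian} for $n=4$ and in Proposition~\ref{Invol} for $n\geqslant6$.
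\end{para}

\section{The case $n=4$}\label{Sec4}

In this section, $n=4$, $s=t$, and $G$ is assumed to be a Singer group. So $|G|=(s+1)(s^2+1)$. The eigenvalues other than $k$ are $s-1$ and $-s-1$, hence every odd prime divisor of $|G|$ is separating. We put $\rho=\chi_{s-1}$. Since $A$ has trace $0$, we have $\rho(1)=s(s+1)^2/2$. For $g\neq1$, the equation $m_0(g)=0$ gives $\chi_{-s-1}(g)=-1-\rho(g)$, so \eqref{Formula} becomes
\begin{equation}\label{Formula4}
0\leqslant m_1(g)=(s+1)^2+2s\rho(g).\tag{$\dagger$}
\end{equation}

\begin{para}{\bf The case of even $s$.}\label{Even}
This case is Feng's theorem \cite{Fe}; we include the short deduction from Lemma~\ref{Normal}. As $|G|$ is odd, $G$ has a normal elementary abelian $p$-subgroup $V\neq1$. If $p$ divides $s+1$, then $|V|\leqslant s+1$ and $|V|\equiv1\bmod s^2+1$, which is absurd. If $p$ divides $s^2+1$, then $|V|\equiv1\bmod2(s+1)$. The odd integer $(s^2+1)/|V|$ is then congruent to $2$ modulo $s+1$. So $s^2+1\geqslant(2s+3)(s+3)$, which is again absurd.
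\end{para}

For the rest of the section, $s$ is odd. We put
\[M=2(s+1),\qquad N=(s^2+1)/2,\]
and let $\pi$ be the set of prime divisors of $N$. Then $|G|=MN$, the numbers $M,N$ are coprime, $4$ divides $M$, and every $p\in\pi$ satisfies $p\equiv1\bmod4$. By Lemma~\ref{Sep},
\begin{equation}\label{Star}
|C_G^*(y)|\text{ divides }2N\quad\text{for every $\pi$-element }y\neq1.\tag{$*$}
\end{equation}
In particular, $|C_G^*(y)|$ is divisible neither by $3$ nor by $4$.

\begin{Lm}\label{Four}
If $g\in G$ has order $2^e$ with $e\geqslant2$, then $\rho(g)=0$.
\end{Lm}

\begin{proof}
Let $E$ be the projection onto the $(s-1)$-eigenspace of $A$ along the other eigenspaces, and let $J$ be the all-one matrix. Comparing eigenvalues, we get
\[2sE=A+(s+1)I-\frac{s+1}{s^2+1}J.\]
As $s$ is odd and $s^2+1\equiv2\bmod4$, the involution $\omega=I-2E$ preserves $L=\Z_2\cP$. It commutes with $G$. Put $h=g\omega$. Then $h^2=g^2$, so $h$ has order $2^e$, and $h^{2^{e-1}}$ is an involution of $G$. This involution has no fixed points on $\cP$. Hence, on $L/2L$, the operator $(h-1)^{2^{e-1}}=h^{2^{e-1}}-1$ has rank $v/2$.

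A Jordan block of $h$ on $L/2L$ of size $b\leqslant2^e$ contributes $\max(0,b-2^{e-1})\leqslant b/2$ to this rank, with equality only for $b=2^e$. So all blocks have size $2^e$, that is, $L/2L$ is free over $\mathbb F_2\langle h\rangle$. By Nakayama's lemma and a comparison of ranks, $L$ is free over $\Z_2\langle h\rangle$. Thus the trace of $h$ is $0$. On the other hand, it is $m_0(g)-2\rho(g)=-2\rho(g)$.
\end{proof}

\begin{para}{\bf The subgroup $R=O_{\pi'}(G)$.}\label{Radical}
We claim that $|R|\leqslant2$. Let $P$ be a Sylow $p$-subgroup of $G$, where $p\in\pi$, and let $1\neq y\in P$. By \eqref{Star}, we have $|C_R(y)|\leqslant2$. Suppose that equality holds, and take $1\neq z\in Z(P)$. Then $z$ normalises, and hence centralises, $C_R(y)$. So $C_R(y)=C_R(z)$. This group is normalised, and hence centralised, by $P$. Thus $C_R(y)=C_R(P)$ in every case, and $P$ is semiregular on $R\setminus C_R(P)$. It follows that
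\[N\text{ divides }(|R|-1)(|R|-2).\]
Assume that $|R|>2$, and recall that $|R|$ divides $M$. Note that $N$ is prime to $2s(s-1)$.
\begin{itemize}
\item If $|R|=M$, then $N$ divides $2s+1$. The inequality $N\leqslant2s+1$ forces $s=3$, but $5\nmid7$.
\item If $|R|=M/2$, then $N$ divides $s(s-1)$, which is false.
\item If $|R|\leqslant M/3$, then $N\leqslant(2s-1)(2s-4)/9<s^2/2$, which is false.
\end{itemize}
This proves the claim. In particular, $R$ is central. We now choose a minimal normal subgroup $K/R$ of $\overline G=G/R$. Its order is divisible by some $p\in\pi$.
\end{para}

\begin{para}{\bf The case where $K/R$ is abelian.}\label{Abelian}
Here $K=R\times V$, where $V$ is a normal elementary abelian $p$-subgroup of $G$. By Lemma~\ref{Normal}(a), we have $|V|\equiv1\bmod s+1$. Also $N-1=(s+1)(s-1)/2$ is divisible by $s+1$. So $N/|V|\equiv1\bmod s+1$, and $N<(s+2)^2$ forces $|V|=N$.

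Let $\tau\in G$ be an involution, and let $P_0$ be a subgroup of order $4$ containing it. The group $P_0$ acts on $C_V(\tau)$ through a quotient of order at most $2$. If $C_V(\tau)\neq1$, then $P_0\leqslant C_G^*(y)$ for some $1\neq y\in C_V(\tau)$, contrary to \eqref{Star}. So every involution inverts $V$. By \eqref{Star}, we now have $C_G(y)=V$ for $1\neq y\in V$. Hence all elements outside $V$ are $\pi'$-elements.

Moreover, $G/V$ acts faithfully on $V$, so $\tau V$ is central in $G/V$. It follows that $\tau^G=\tau V$ and $|C_G(\tau)|=M$. By \eqref{Class} and \eqref{Formula4}, the number $2(s+1)$ divides $(s+1)^2+2s\rho(\tau)$. As $s$ is odd, this gives $\rho(\tau)=j(s+1)$ for some $j\in\Z$. We obtain
\[0\leqslant m_1(\tau)=(s+1)(s+1+2sj),\]
which is only possible for $j\geqslant0$.

Together with Lemmas \ref{Sep} and \ref{Four}, this shows for $g\neq1$ that
\[\rho(g)=-1\ \text{ if }g\in V,\qquad\rho(g)\geqslant0\ \text{ if }g^2=1,\qquad\rho(g)=0\ \text{ otherwise.}\]
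Therefore
\[\sum_{g\in G}\rho(g)\geqslant\tfrac12s(s+1)^2-(N-1)>0.\]
But $G$ is transitive on $\cP$, so the trivial character does not occur in $\rho$ and the sum is $0$. This case is thus impossible.
\end{para}

\begin{para}{\bf The case where $K/R$ is non-abelian.}\label{Simple}
This is the only place where we use the classification of finite simple groups; the facts quoted can be found in \cite{GLS} and \cite{Atlas}. As $R$ is central of order at most $2$, each $\pi$-element of $\overline G$ lifts to a unique $\pi$-element of $G$. So \eqref{Star} also holds in $\overline G$.

Let $S$ be a simple direct factor of $K/R$. Since $4$ divides $|S|$, no non-trivial $\pi$-element centralises $S$. Hence $K/R=S$, and $C_{\overline G}(S)$ is a normal $\pi'$-subgroup of $\overline G$, so it is trivial. Thus $S\leqslant\overline G\leqslant\Aut(S)$ and $N=|\overline G|_\pi$. Put $a=|S|_{\pi'}$. We have $a\leqslant M$, $M\geqslant8$ and $8N=M^2-4M+8$, whence
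\begin{equation}\label{Bound}
a^2<16N.
\end{equation}

(a) \emph{$S\cong\PSL_2(q)$, where $q\geqslant5$ is a power of the prime $p_0$.} If some $p\in\pi$ divides $|\overline G:S|$, then $\overline G$ contains a field automorphism of order $p$. It centralises $\PSL_2(p_0)$, whose order is divisible by $3$, contrary to \eqref{Star}. So $N=|S|_\pi$.

Put $q_\pm=(q\pm1)/\gcd(2,q-1)$. The group $S$ has dihedral subgroups of orders $2q_\pm$. So by \eqref{Star}, each of $q_+,q_-$ is a $\pi$-number or a $\pi'$-number, and $N$ is the product of the $\pi$-numbers among $q,q_+,q_-$. One of $q_+,q_-$ is divisible by $2$ or $3$, so they do not both occur. If two factors occur, then $q$ is one of them, so $q\equiv1\bmod4$ and $N=q(q+1)/2$. This gives $s^2=q^2+q-1$, which lies strictly between $q^2$ and $(q+1)^2$. If only one factor occurs, then $N\leqslant q+1$ and $a\geqslant(q^2-1)/2\geqslant2(q+1)\geqslant12$. So $a^2\geqslant24N$, contrary to \eqref{Bound}.

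(b) \emph{$S$ is any other group of Lie type, in characteristic $p_0$, but not the Tits group.} Suppose that $p_0\in\pi$. Then $S$ contains a subgroup $\SL_2(p_0)$, generated by long root elements. Since $p_0\equiv1\bmod4$, a transvection of this subgroup is inverted by an element of order $4$, contrary to \eqref{Star}. So $p_0\notin\pi$.

Let the underlying algebraic group have rank $l$ and $\nu$ positive roots, and write $|S|_{p_0}=q^\nu$. Here $q=p_0^f$ and $\nu\geqslant l+1$, or else $S$ is a Suzuki or Ree group, $q^2=p_0^f$ and $\nu\geqslant l+2$. In both cases $f<q^{\nu-l}$. By the order formulas, the group of inner-diagonal automorphisms of $S$ has order less than $q^{2\nu+l}$. As $2,3\notin\pi$, the $\pi$-part of its index in $\Aut(S)$ divides $f$. Hence $aN<q^{3\nu}$.

On the other hand, $a\geqslant3q^\nu$. Indeed, $4$ divides $|S|$ if $p_0$ is odd. If $p_0=2$, then $|S|$ has a prime divisor congruent to $3$ modulo $4$, namely $3$ or, for a Suzuki group, a suitable divisor of $q^2-1$. So $N<a^2/27$, contrary to \eqref{Bound}.

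(c) \emph{$S$ is alternating of degree $m\geqslant7$.} Here $N=|S|_\pi$. For $p\in\pi$, a $p$-cycle commutes with no $3$-cycle, so $m-2\leqslant p\leqslant m$. At most one number in this range is congruent to $1$ modulo $4$, and $p>m/2$. So $N=p\leqslant m$ and $a\geqslant(m-1)!/2$, contrary to \eqref{Bound}.

(d) \emph{$S$ is sporadic or the Tits group.} Again $N=|S|_\pi$, as $|\Out(S)|\leqslant2$. In each of these $27$ groups, the primes congruent to $1$ modulo $4$ contribute less than $|S|^{1/2}$ to the order. So $a>|S|^{1/2}>\max(N,16)$, contrary to \eqref{Bound}.

This completes the proof of Theorem~\ref{ThmPoints}(a).
\end{para}

\section{The cases $n=6$ and $n=8$}\label{Sec68}

From now on $n\in\{6,8\}$. We begin with a statement which holds for all orders $(s,t)$.

\begin{Prop}\label{Invol}
Every automorphism $\tau$ of $\Gamma$ of order $2$ fixes a flag.
\end{Prop}

\begin{proof}
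Assume first that $\tau$ fixes no point. Then $v$ is even. All $\Psi_c$ are odd (for $n=8$, note that $st$ is even), so $s$ is odd. Hence $k\equiv-t-1\bmod 2$, and $\theta_c\equiv c\equiv t\bmod2$ for all $c\in\mathcal C$. Writing $\alpha=\chi_{-t-1}$ and applying Lemma~\ref{Block} to $\langle\tau\rangle$, we get $\alpha(\tau)=-1$.

If $d(x,\tau x)=2$, then $\tau$ fixes the common neighbour of $x$ and $\tau x$. If $d(x,\tau x)=4$, then $n=8$ and $t$ is even. In that case $\tau$ stabilises one of the $t+1$ shortest paths between $x$ and $\tau x$, and so it fixes the midpoint of this path. Thus $m_i(\tau)=0$ for even $i$, and $m_1(\tau)+m_3(\tau)=v$.

The standard sequence of the eigenvalue $-t-1$ is $((-1/s)^i)_i$, as one checks from the intersection array. So by \cite[\S4.1]{BCN}, the projection onto the corresponding eigenspace is $\frac{\alpha(1)}v\sum_i(-1/s)^iA_i$, where
\[\alpha(1)=s^3\,\frac{s^2t^2+st+1}{s^2+st+t^2}\ \ (n=6),\qquad\alpha(1)=s^4\,\frac{(st+1)(s^2t^2+1)}{(s+t)(s^2+t^2)}\ \ (n=8).\]
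In both cases $\alpha(1)>s^3$. Using $m_1(\tau)\geqslant0$, we get
\[\alpha(\tau)=-\frac{\alpha(1)}v\Bigl(\frac{m_1(\tau)}s+\frac{m_3(\tau)}{s^3}\Bigr)\leqslant-\frac{\alpha(1)}{s^3}<-1,\]
a contradiction. So $\tau$ fixes a point. By duality, it also fixes a line. The distance between the two in the incidence graph is odd, hence less than $n$. So the shortest path joining them is unique, and $\tau$ fixes each of its edges.
\end{proof}

Now assume that $G$ is a Singer group. By Proposition~\ref{Invol}, $|G|$ is odd. So $s$ is even, which proves Theorem~\ref{ThmPoints}(d), and $G$ is solvable.

\begin{para}{\bf Hexagons.}\label{Hex}
Let $n=6$, let $(s,t)$ be as in Theorem~\ref{ThmPoints}(b), and put $r=\sqrt{st}$. Then $u$ is even. The differences of the eigenvalues other than $k$ are, up to sign, $2r$ and $s+t\pm r$. These are $2u,3u,u$ if $s=t$, and $2u^2,u(u^2\pm u+1)$ otherwise. We choose one of the numbers $\Psi_{\pm r}$, namely
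\[\Psi=\begin{cases}u^2+u+1&\text{if }s=t\text{ and }u\not\equiv1\bmod3,\\ u^2-u+1&\text{if }s=t\text{ and }u\equiv1\bmod3,\\ u^4-u^2+1&\text{if }s\neq t.\end{cases}\]
In each case all prime divisors of $\Psi$ are separating, and $v/\Psi>\Psi$.

Let $V$ be a minimal normal subgroup of $G$, say a $p$-group. Lemma~\ref{Normal}(a) shows that $p\nmid\Psi$. So $|V|$ divides $v/\Psi$, and $|V|\equiv1\bmod\Psi$ by Lemma~\ref{Normal}(b). Since $|V|$ and $\Psi$ are odd, we have $|V|>2\Psi$.

The numbers $u+1$, $u^2-u+1$, $u^2+u+1$ are pairwise coprime, except that the first two may have greatest common divisor $3$. The second is never divisible by $9$. So the three cases give the following bounds for the prime power $|V|$.
\begin{itemize}
\item In the first case $v/\Psi=(u+1)(u^2-u+1)$. So $|V|$ is at most $\max(u^2-u+1,\,3(u+1))\leqslant2\Psi$.
\item In the second case $v/\Psi=(u+1)(u^2+u+1)$ and $u\geqslant4$. So $|V|\leqslant u^2+u+1\leqslant2\Psi$.
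\item In the third case $v/\Psi$ divides $(u+1)(u^2-u+1)^2(u^2+u+1)$. So $|V|\leqslant\max((u^2-u+1)^2,\,9(u+1))$, which is at most $2\Psi$ for $u\geqslant4$.
\end{itemize}
Only the third case with $u=2$ remains. Then $\Psi=13$, and $|G|$ is $3^2\cdot7\cdot13$ or $3^3\cdot7\cdot13$. A Hall subgroup of order $91$ is cyclic, contrary to Lemma~\ref{Sep}.
\end{para}

\begin{para}{\bf Octagons.}\label{Oct}
Let $n=8$ and $\{s,t\}=\{u,u^2\}$. As $2u^3$ is a square, we have $u=2w^2$ for an integer $w\geqslant1$, and $r=\sqrt{2st}=2uw$. Put $F_\pm=u^2+u+1\pm2w(u+1)$. Direct multiplication gives
\[u^3+1\pm r=(u+1\mp2w)F_\pm,\qquad F_+F_-=u^4-u^2+1.\]
The differences of the eigenvalues other than $k$ are, up to sign, $r$, $2r$, $u(u+1)$ and $u(u+1\pm2w)$. Their prime divisors divide $u(u+1)(u^2+1)$, which is prime to $u^4-u^2+1$. So all prime divisors of $F_+F_-$ are separating.

Suppose that $w\geqslant2$. Then $F_\pm>1$, and we may choose primes $p_\pm$ dividing $F_\pm$ and $p_1$ dividing $u^3+1$. The numbers $u^3+1$ and $u^3+1\pm r$ are pairwise coprime. By Lemma~\ref{Sep}, the order of the centraliser of an element of order $p_\pm$ divides $u^3+1\pm r$. Hence every element of a Hall $\{p_+,p_-,p_1\}$-subgroup of $G$ has prime power order. But by Higman \cite[Thm.~1]{Hi}, the order of a solvable group with this property has at most two prime divisors.

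If $w=1$, then $F_+=u^3+1+r=13$, and $|G|$ is $3^3\cdot5\cdot13$ or $3^2\cdot5^2\cdot13$. A Hall $\{5,13\}$-subgroup has order $65$ or $325$ and is therefore abelian, contrary to Lemma~\ref{Sep}.
\end{para}

\begin{para}{\bf Summary of Sections \ref{Sec4} and \ref{Sec68}.}
Part (a) of Theorem~\ref{ThmPoints} was proved in \ref{Even}--\ref{Simple}, part (b) in \ref{Hex} and part (c) in \ref{Oct}. Part (d) followed from Proposition~\ref{Invol}.
\end{para}

\section{Groups which are regular on flags}\label{SecFlag}

In this section the order $(s,t)$ is arbitrary.

\begin{para}{\bf Proof of Theorem~\ref{ThmFlags}.}
Let $n\in\{6,8\}$, and assume that $G$ is regular on the flags. By Proposition~\ref{Invol}, $|G|=(t+1)v$ is odd. So $s$ and $t$ are both even, and $G$ has an abelian normal subgroup $V\neq1$. From here on, the argument is of the kind used in \cite{SV} for primitive groups.

We first show that $V$ is semiregular on $\cP$. Otherwise every point has a non-trivial stabiliser in $V$. Let $x,y$ be adjacent points, and take $a,b\in V\setminus\{1\}$ with $ax=x$ and $by=y$. As $a$ fixes no flag, it moves the line through $x$ and $y$. So $d(y,ay)=2$, and $x$ is the common neighbour of $y$ and $ay$. Now $b$ fixes $y$ and $ay$, hence also $x$, and hence a flag. This is a contradiction.

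Let $1\neq g\in V$. Since $m_0(g)=0$, formula \eqref{Formula} gives
\[m_1(g)=k+1+\sum_{\theta\neq k}(\theta+1)\chi_\theta(g).\]
Here $k$ is even, and so is $\theta+1$ for every $\theta\neq k$. Thus $m_1(g)$ is odd, and in particular positive. So there are a flag $(x,\ell)$ and an element $a\in V\setminus\{1\}$ such that $ax$ lies on $\ell$. As $V$ is normal and $G$ is transitive on flags, such an element exists for every flag.

There are at least three lines through $x$. So we can find $a,b\in V\setminus\{1\}$ with $ab\neq1$ such that $ax$ and $bx$ lie on different lines through $x$. Then $d(ax,bx)=2$, and both $x$ and $abx=bax$ are common neighbours of $ax$ and $bx$. Hence $abx=x$, contrary to semiregularity. \qed
\end{para}

\begin{para}{\bf Proof of Corollary~\ref{Cors}.}\label{ProofCor}
(a) Let $D_0$ be such a difference set in a group $G$, and let $Y$ be the matrix of right multiplication by $\sum_{g\in D_0}g$ on $\Q G$. Then $Y$ is symmetric and $Y^2=s^2I+(s+1)J$. Its eigenvalues are $s^2+s+1$ (once) and $\pm s$, so its trace is congruent to $1$ modulo $s$. Hence $1\in D_0$. Now $A=Y-I$ is the adjacency matrix of a Cayley graph of $G$, and
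\[A^2=(s^2-1)I-2A+(s+1)J.\]
So this graph has intersection array $\{s(s+1),s^2;\,1,s+1\}$. This contradicts Theorem~\ref{ThmPoints}(a); see \ref{Graph}.

(b) If a group is regular on the vertices of a connected bipartite graph, then the subgroup preserving the two parts is regular on each of them. So the claim follows from Theorem~\ref{ThmPoints}(a),(b).

(c) The stabiliser of a residue of rank $2$ is regular on the chambers of this residue. If the corresponding entry $n$ of the Coxeter matrix is finite and at least $3$, the residue is a finite thick generalised $n$-gon. So $n\in\{3,4,6,8\}$ by \cite{FH}, and Theorem~\ref{ThmFlags} excludes $6$ and $8$. \qed
\end{para}

\end{document}
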